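\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,noline]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\title{Single-Sample Prophet Inequalities for Knapsack\\ and Generalized Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prophet inequalities for the knapsack and generalized assignment problems. Values and sizes are random, a single request may fill an entire knapsack, and the algorithm knows only one sample from the distribution of each request. First, we give a $10/3$-competitive algorithm for every fixed arrival order. The guarantee holds against the fractional offline optimum, and it extends to requests for bundles of resources. For comparison, the best published ratio with full knowledge of the distributions is $3+e^{-2}\approx 3.135$. Then, we show that against the same benchmark no algorithm can beat $3$ for one knapsack, or $3+e^{-2}$ for bundles. Finally, we obtain the optimal ratio of $2$ from a single sample for resources that are rented out and later returned. Our results concern the information that an algorithm needs; we do not obtain polynomial running time.
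\end{abstract}

\section{Introduction}

In the knapsack problem, requests with a size and a value compete for a resource of limited capacity, and we wish to serve a set of requests of maximum total value. The generalized assignment problem has several such resources, and both the size and the value of a request depend on where it is served. These are the standard models for placing jobs on servers, booking cargo on flights, and selling advertising time. In all of these examples the requests come one after the other, and each must be answered before the next is known. Their different sizes make this difficult: a very small request, once accepted, can exclude a very valuable one that needs the whole resource.

\paragraph{Prophet Inequalities.}
In the prophet model \cite{KS77,SC84}, the requests are drawn independently from given distributions and presented in a worst-case order. An online algorithm is compared, in expectation, with the best solution in hindsight. If only one request can be served, the optimal competitive ratio is $2$. For a knapsack constraint, Feldman, Svensson and Zenklusen \cite{FSZ16} obtained a ratio of about $11.66$, and D\"utting, Feldman, Kesselheim and Lucier \cite{DFKL20} lowered it to $5+\varepsilon$. Jiang, Ma and Zhang \cite{JMZ22} reached $3+e^{-2}$, also for assignment to several knapsacks, and proved that this is tight against the ex-ante linear relaxation.

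\paragraph{Prophets with a Single Sample.}
These algorithms are calibrated to the distributions, which a seller rarely knows. Azar, Kleinberg and Weinberg \cite{AKW14} asked what remains possible when each distribution is replaced by one draw from it, such as the record of the previous day. For several classical constraints we now know that nothing is lost. One sample gives the optimal ratio $2$ for a single choice \cite{RWW20}, for matroids \cite{ABH26}, and for matchings and XOS combinatorial auctions \cite{CZ26,Opt26}. For requests of different sizes, one sample gives near-optimal value when all sizes are small compared to the capacities \cite{GSW25}. This leaves open how much is lost for knapsack constraints with unrestricted sizes.

\subsection{Results and Techniques}

We show that the loss is small.

First, we give a single-sample algorithm for generalized assignment, and hence for knapsack, that earns a $\frac{3}{10}$-fraction of the expected \emph{fractional} optimum (Theorem~\ref{thm:main}). Sizes are arbitrary and may be correlated with values. The theorem covers a more general model in which a request can be served by a bundle of resources.

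Second, we show that this is close to the best possible for our benchmark. Even with known distributions, the ratio is at least $3$ for one knapsack and at least $3+e^{-2}$ in the general model (Theorem~\ref{thm:lower}). In that model, full knowledge of the distributions can therefore improve the worst-case guarantee by less than $7\%$.

Finally, we consider reusable resources, which come back after a random rental time. Here one sample gives ratio $2$, which is optimal even with known distributions (Theorem~\ref{thm:reuse}).

Our algorithm has two ingredients from earlier work. To decide what a request should get, we use the reshuffling step of Cristi and Zhang \cite{CZ26}: we solve the offline problem on an instance in which every past request is exchanged with its sample with probability $1/2$. To decide whether the request does get it, we use the best-fit rule of Jiang, Ma and Zhang \cite{JMZ22}: among all the loads that the resource might have at this point, we accept at the highest ones that leave enough room.

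The analysis in \cite{JMZ22} does not apply to this combination. For acceptance probability $\alpha$ and load $X$, it maintains the inequality
\begin{equation}\label{eq:jmz}
\Prob[0<X\le b]\le \alpha\exp\bigl(-\Prob[b<X\le 1-b]/\alpha\bigr)\qquad (0<b\le 1/2).
\end{equation}
With samples, the earlier decisions leave room for the \emph{sample} of a request, and then the \emph{actual} request is served. The expected load can then exceed its budget. It returns to the budget only when we average with the run in which sample and request are exchanged. We must thus mix two different load distributions at every step, and mixing does not preserve \eqref{eq:jmz}, because the exponential function is strictly convex.

Our main technical contribution is a family of \emph{linear} inequalities that takes the place of \eqref{eq:jmz}. Being linear, they survive mixing. They also survive a best-fit step with a request of any size, as long as the expected load was within the budget \emph{before} that step. Together with the budget, they imply that the resource is empty with probability at least $3/10$.

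\subsection{Related Work}

Our analysis draws two types for each request and lets a fair coin decide which of them is the sample. This view is due to Correa, Cristi, Epstein and Soto \cite{CCES20} and to Rubinstein, Wang and Weinberg \cite{RWW20}. It was applied to combinatorial problems by D\"utting, Fusco, Lazos, Leonardi and Reiffenh\"auser \cite{DFLLR21} and by Caramanis et al.\ \cite{CDF22}. Constant single-sample ratios were later found for XOS buyers \cite{DKLRS24,CD26a} and for subadditive buyers \cite{CD26b}.

Closest to our work are \cite{CZ26} and \cite{JMZ22}. In the setting of \cite{CZ26}, an item is either free or sold, so one probability describes its state. A knapsack requires control of a whole distribution of loads. One can avoid this by tossing a coin and serving only sizes above $1/2$ or only sizes up to $1/2$, as in \cite{FSZ16}. Reshuffling and Markov's inequality then give ratio $3$ for either class, and $6$ overall. We are not aware of an earlier single-sample bound for unrestricted sizes that is better than this. Our lower bound adapts the hard instance of \cite{JMZ22} from the ex-ante relaxation to the weaker benchmark used here.

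For reusable resources with known distributions, guarantees of essentially one half were given in \cite{DSSX18,RST20,FNS22}. Our result for this model is a direct extension of the method of \cite{CZ26}.

\section{Preliminaries}

There are $m$ resources, each of capacity $1$, and $n$ requests. A \emph{part} $p$ consists of a resource $j_p$, a size $a_p\in(0,1]$ and a value $v_p\ge0$. An \emph{option} is a set of parts on distinct resources, and a \emph{type} is a finite set of options. Request $t$ has a type $r_t$ drawn from an unknown distribution $D_t$. In advance, the algorithm receives one sample $s_t\sim D_t$ for each $t$. All $2n$ draws are independent, and we write $r$ and $s$ for the two profiles.

\paragraph{Online assignment.}
When request $t$ arrives, its identity and its type are revealed. The algorithm picks at most one option and irrevocably accepts any subset of its parts. The \emph{load} of a resource is the total size of the parts accepted on it, and it may never exceed $1$. We write $\ALG$ for the total value of the accepted parts.

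If every option has one part, this is the generalized assignment problem. If also $m=1$ and every type has at most one option, it is the knapsack problem. If all sizes are $1$, it is a combinatorial auction with XOS buyers.

\paragraph{Fractional optimum and proposals.}
For a profile $z$ of types, let $\OPT(z)$ be the best offline value. It is at most
\[
\begin{aligned}
\LP(z)=\max\quad &\sum_{t}\sum_{o\in z_t}\sum_{p\in o}v_p\,x_{top}\\
\text{s.t.}\quad&\sum_{o\in z_t}y_{to}\le1,\qquad y_{to}\ge0,\qquad 0\le x_{top}\le y_{to}&&\text{for all }t,\ o\in z_t,\ p\in o,\\
&\sum_t\sum_{o\in z_t}\ \sum_{p\in o:\,j_p=j}a_p\,x_{top}\le1&&\text{for all }j.
\end{aligned}
\]
We fix one optimal solution for every $z$, say the lexicographically first, and put $x_{tp}(z)=\sum_{o\ni p}x_{top}$. This is zero if $p$ does not occur in $z_t$. Then
\begin{equation}\label{eq:lp}
\sum_{t}\sum_p v_p\,x_{tp}(z)=\LP(z),
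\qquad
\sum_t\sum_{p:\,j_p=j}a_p\,x_{tp}(z)\le1\quad\text{for all }j.
\end{equation}
A \emph{proposal for $t$ under $z$} is the following random set of parts. Choose option $o$ with probability $y_{to}$, and no option with the remaining probability. Then keep each $p\in o$ independently with probability $x_{top}/y_{to}$. The proposal lies within a single option, and it contains $p$ with probability $x_{tp}(z)$.

\paragraph{Competitive analysis.}
We call an algorithm \emph{$c$-competitive against the fractional optimum} if $c\cdot\E[\ALG]\ge\E[\LP(r)]$ for all distributions. This implies the usual prophet inequality $c\cdot\E[\ALG]\ge\E[\OPT(r)]$. The arrival order is arbitrary, but it is fixed independently of $r$, $s$ and the coins of the algorithm. We number the requests in this order. The algorithm of Section~\ref{sec:main} does not need to know the order in advance.

\section{Knapsack and Generalized Assignment}\label{sec:main}

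Throughout this section, $\alpha=3/10$. Algorithm~\ref{alg:main} draws a proposal for each request and aims to accept every proposed part with probability exactly $\alpha$.

\paragraph{The best-fit rule.}
Let $\mu$ be a finitely supported distribution of loads in $[0,1]$, and let $a$ be a size. For $x\le1-a$ in the support of $\mu$, define
\[
w_{\mu,a}(x)=\min\left\{1,\ \frac{\max\{0,\ \alpha-\mu((x,1-a])\}}{\mu(\{x\})}\right\},
\]
and let $w_{\mu,a}(x)=0$ for all other $x$. In words, we go through the loads that leave room for $a$ from the highest to the lowest, and we select probability mass until we have $\alpha$. Two properties are immediate.
\begin{itemize}
\item[(B1)] If $\mu([0,1-a])\ge\alpha$, then $\E_{X\sim\mu}[w_{\mu,a}(X)]=\alpha$.
\item[(B2)] If $w_{\mu,a}(0)>0$, then $w_{\mu,a}(x)=1$ for all $x\in(0,1-a]$ in the support of $\mu$.
\end{itemize}

The algorithm obtains $\mu$ from its own past. The \emph{replay at time $t$} is the following experiment: exchange $s_i$ and $r_i$ independently with probability $1/2$ for each $i<t$, leave $s_t,\dots,s_n$ as they are, and run the first $t-1$ steps of the algorithm on this input with fresh coins. The replay uses only data known at time $t$, and it invokes only steps before $t$. By induction on $t$, the algorithm is therefore well defined. The replay has finitely many outcomes, so its distribution can be found by enumeration.

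\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Single-Sample Best Fit}\label{alg:main}
Set $X_j=0$ for every resource $j$\;
\For{each arriving request $t$}{
  For each $i<t$, let $z_i$ be $s_i$ or $r_i$, according to a fresh fair coin\;
  Set $z_t=r_t$, and $z_i=s_i$ for all $i>t$\;
  Draw a proposal $P_t$ for $t$ under $z$\;
  For each $j$, let $\mu_{tj}$ be the distribution of the load of $j$ at the end of the replay at time $t$\;
  \For{each part $p\in P_t$, with $j=j_p$}{
    With probability $w_{\mu_{tj},a_p}(X_j)$, accept $p$ and add $a_p$ to $X_j$\;
  }
}
\end{algorithm}

The solution is always feasible, since $w_{\mu,a}$ vanishes above $1-a$.

\paragraph{Equivalent random process.}
For each $t$, draw two independent types $\theta_t^0,\theta_t^1$ from $D_t$ and a fair bit $\sigma_t$. Set $s_t=\theta_t^{\sigma_t}$ and $r_t=\theta_t^{1-\sigma_t}$. This gives $(s,r)$ the correct distribution. From now on we fix all the $\theta_t^0,\theta_t^1$, so that only finitely many parts occur. What remains random is $\sigma$ and the coins of the algorithm. We write
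\[
\Prob_t[\,\cdot\,]=\Prob[\,\cdot\mid\sigma_{t+1},\dots,\sigma_n],
\qquad
\E_t[\,\cdot\,]=\E[\,\cdot\mid\sigma_{t+1},\dots,\sigma_n].
\]
A statement about $\Prob_t$ is meant for every value of these bits. Note that we condition on \emph{less} as time passes. Let $A_t$ be the set of parts accepted in step $t$, and let $X_j^t$ be the load of $j$ after that step.

\begin{claim}\label{cl:replay}
Under $\Prob_{t-1}$, the distribution $\mu_{tj}$ is fixed and equals the distribution of $X_j^{t-1}$. Moreover, under $\Prob_{t-1}$ the proposal $P_t$ is independent of the first $t-1$ steps.
\end{claim}
\begin{proof}
Fix $\sigma_t,\dots,\sigma_n$. The first $t-1$ steps are then determined by the uniform bits $\sigma_1,\dots,\sigma_{t-1}$ and the coins used in those steps. Whatever the actual values of these bits, the replay replaces them by uniform bits and uses fresh coins. This proves the first statement.

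For $i<t$, the profile built in step $t$ has $z_i=\theta_i^{\tau_i}$, where $\tau_i$ is the sum modulo $2$ of $\sigma_i$ and a fresh coin. Hence $(\tau_i)_{i<t}$ is uniform and independent of $\sigma$ and of all earlier coins. The other entries of $z$ are determined by $\sigma_t,\dots,\sigma_n$, and $P_t$ is drawn from $z$ with fresh coins.
\end{proof}

We say that step $t$ is \emph{regular} if $\Prob_{t-1}[p\in A_t]=\alpha\cdot\Prob_{t-1}[p\in P_t]$ for every part $p$. Different steps use different offline solutions. The next claim, which is the purpose of the reshuffling step of \cite{CZ26}, relates all of them to the solution on the samples.

\begin{claim}\label{cl:count}
If step $i$ is regular, then $\Prob_t[p\in A_i]=\alpha\cdot\E_t[x_{ip}(s)]$ for every $t\ge i$ and every part $p$.
\end{claim}
\begin{proof}
Let $z$ be the profile built in step $i$. Averaging the definition of regularity over $\sigma_i$ gives
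\[
\Prob_i[p\in A_i]=\alpha\cdot\Prob_i[p\in P_i]=\alpha\cdot\E_i[x_{ip}(z)].
\]
The profile $z$ is selected by the bits $(\tau_1,\dots,\tau_{i-1},1-\sigma_i,\sigma_{i+1},\dots,\sigma_n)$. Under $\Prob_i$, the first $i$ of these are independent and uniform, so $z$ has the same distribution as $s$. This proves the claim for $t=i$. For $t>i$, average over $\sigma_{i+1},\dots,\sigma_t$.
\end{proof}

\paragraph{A linear invariant.}
For $b\in(0,1/2]$, define $g_b\colon[0,1]\to[0,3]$ by
\[
g_b(x)=
\begin{cases}
0&\text{if }x=0,\\
3&\text{if }0<x\le b,\\
\min\{1,\,2(1-x)\}&\text{if }b<x\le1-b,\\
0&\text{if }x>1-b.
\end{cases}
\]
This function is non-increasing on $(0,1]$. We call the distribution of a load $X$ \emph{packed} if
\begin{equation}\label{eq:packed}
\E[g_b(X)]\le3\alpha\qquad\text{for all }b\in(0,1/2].
\end{equation}
A mixture of packed distributions is packed. Taking $b=1/2$ in \eqref{eq:packed} gives
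\begin{equation}\label{eq:half}
\Prob[0<X\le1/2]\le\alpha.
\end{equation}

\begin{claim}\label{cl:empty}
If the distribution of $X$ is packed and $\E[X]\le\alpha$, then $\Prob[X=0]\ge\alpha$.
\end{claim}
\begin{proof}
Let $G(x)=2\int_0^{1/2}g_b(x)\,db$, so that $\E[G(X)]\le3\alpha$. For $0<x\le1/2$, we have $g_b(x)=3$ when $b\ge x$ and $g_b(x)=1$ when $b<x$. Thus
\[
G(x)=3(1-2x)+2x=3-4x.
\]
For $x>1/2$, we have $g_b(x)=2(1-x)$ when $b\le1-x$ and $g_b(x)=0$ otherwise. Thus
\[
G(x)=4(1-x)^2=3-4x+(2x-1)^2.
\]
Hence $G(x)\ge3\cdot\one\{x>0\}-4x$ on all of $[0,1]$, and so
\[
3\,\Prob[X>0]\le3\alpha+4\,\E[X]\le7\alpha.
\]
Since $\alpha=3/10$, we get $\Prob[X=0]\ge1-7\alpha/3=\alpha$.
\end{proof}

The next claim is the core of the analysis. It holds for every size $a$, even if the new expected load is far above $\alpha$.

\begin{claim}\label{cl:step}
Let $X$ have a finitely supported packed distribution $\mu$ with $\E[X]\le\alpha$, and let $a\in(0,1]$. Given $X$, let $X'=X+a$ with probability $w_{\mu,a}(X)$, and $X'=X$ otherwise. Then the distribution of $X'$ is packed.
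\end{claim}
\begin{proof}
Fix $b\in(0,1/2]$. As $g_b$ is non-increasing on $(0,1]$, only a move from load $0$ to load $a$ can increase it. If $w_{\mu,a}(0)=0$, there is no such move. If $a>1-b$, then $g_b(a)=0$. In both cases $\E[g_b(X')]\le\E[g_b(X)]\le3\alpha$.

Now assume $w_{\mu,a}(0)>0$ and $a\le1-b$. By Claim~\ref{cl:empty} and (B1), the load moves with probability exactly $\alpha$. If it moves, then $X'\ge a$ and hence $g_b(X')\le g_b(a)$. If it does not, then $X=0$ or $X>1-a$, by (B2). Therefore
\begin{equation}\label{eq:step}
\E[g_b(X')]\le\alpha\,g_b(a)+\E\bigl[g_b(X)\,\one\{X>1-a\}\bigr].
\end{equation}
Note that $X>1-a$ implies $X>b$, and hence $g_b(X)\le1$. We distinguish three cases.

\emph{Case $a\le b$.} Here $X>1-a$ implies $X>1-b$, so the last term of \eqref{eq:step} is zero. The first term is $3\alpha$.

\emph{Case $b<a\le1/2$.} Here $g_b(a)=1$. The last term is at most $\Prob[X>1/2]\le2\,\E[X]\le2\alpha$, and the total is at most $3\alpha$.

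\emph{Case $1/2<a\le1-b$.} Here $g_b(a)=2(1-a)$. For every $x\in[0,1]$,
\[
\one\{x>1-a\}\le2x+(2a-1)\cdot\one\{0<x\le1/2\}.
\]
Indeed, the right-hand side is non-negative, and it exceeds $1$ both for $x>1/2$ and for $1-a<x\le1/2$. With \eqref{eq:half}, the last term of \eqref{eq:step} is thus at most $2\alpha+(2a-1)\alpha$. The total is at most
\[
2(1-a)\alpha+2\alpha+(2a-1)\alpha=3\alpha.\qedhere
\]
\end{proof}

We can now put the pieces together. Claim~\ref{cl:step} preserves the invariant for each value of $\sigma_t$ separately, and Claim~\ref{cl:count} restores the bound on the expected load once we average over $\sigma_t$.

\begin{theorem}\label{thm:main}
For online assignment with arbitrary sizes, and in particular for knapsack and generalized assignment, Algorithm~\ref{alg:main} is $\frac{10}{3}$-competitive against the fractional optimum. More precisely,
\[
\tfrac{10}{3}\cdot\E[\ALG]=\E[\LP(r)]\ge\E[\OPT(r)].
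\]
\end{theorem}
\begin{proof}
We prove by induction on $t=0,1,\dots,n$ that
\begin{itemize}
\item[(i)] steps $1,\dots,t$ are regular, and
\item[(ii)] for every $j$, the distribution of $X_j^t$ under $\Prob_t$ is packed.
\end{itemize}
For $t=0$, all loads are zero and both statements hold. Assume them for $t-1$, and fix $\sigma_t,\dots,\sigma_n$ and a resource $j$. By Claim~\ref{cl:count} and \eqref{eq:lp},
\[
\E_{t-1}\bigl[X_j^{t-1}\bigr]
=\sum_{i<t}\ \sum_{p:\,j_p=j}a_p\,\Prob_{t-1}[p\in A_i]
=\alpha\cdot\E_{t-1}\Bigl[\sum_{i<t}\ \sum_{p:\,j_p=j}a_p\,x_{ip}(s)\Bigr]\le\alpha.
\]
By Claim~\ref{cl:replay}, the distribution $\mu_{tj}$ is therefore packed and has mean at most $\alpha$. Claim~\ref{cl:empty} gives $\mu_{tj}(\{0\})\ge\alpha$, so (B1) applies to every size. Using the independence in Claim~\ref{cl:replay}, we get for every part $p$ on $j$
\[
\Prob_{t-1}[p\in A_t]
=\Prob_{t-1}[p\in P_t]\cdot\E_{t-1}\bigl[w_{\mu_{tj},a_p}(X_j^{t-1})\bigr]
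=\alpha\cdot\Prob_{t-1}[p\in P_t].
\]
This proves (i).

For (ii), condition also on $P_t$. By independence, $X_j^{t-1}$ still has distribution $\mu_{tj}$. If $P_t$ has no part on $j$, the load does not change. Otherwise it has exactly one such part, and Claim~\ref{cl:step} applies. Either way, the conditional distribution of $X_j^t$ is packed. The distribution of $X_j^t$ under $\Prob_t$ is a mixture of these conditional distributions over $P_t$ and $\sigma_t$, so it is packed as well. This completes the induction.

All steps are thus regular. Claim~\ref{cl:count} with $t=n$ and \eqref{eq:lp} give
\[
\E_n[\ALG]=\sum_i\sum_pv_p\,\Prob_n[p\in A_i]=\alpha\cdot\E_n[\LP(s)].
\]
The theorem follows by taking the expectation over the types $\theta_t^0,\theta_t^1$, since $s$ and $r$ have the same distribution.
\end{proof}

The proof works for every fixed choice of the pairs $(\theta_t^0,\theta_t^1)$. The guarantee therefore also holds when an adversary writes down the pairs and only the bits $\sigma_t$ are random.

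\section{Lower Bounds for the Fractional Benchmark}

We now show that little can be gained from more information. The second instance below has the three phases of the instance in \cite{JMZ22}: a tiny request, many requests of size just above $1/2$, and a rare request of size $1$. We use bundles to make its ex-ante value fractionally attainable in hindsight. Both bounds concern the fractional optimum, and we make no such claim for the integral one.

\begin{theorem}\label{thm:lower}
Suppose that an online algorithm, which may know the distributions, is $c$-competitive against the fractional optimum. Then $c\ge3$ for the knapsack problem, and $c\ge3+e^{-2}$ for online assignment in general.
\end{theorem}
\begin{proof}
Let $\varepsilon\in(0,1/2)$. For knapsack, take three requests. The first has size $\varepsilon$ and value $1$. The second has size $1$ and value $1$. With probability $\varepsilon$, the third has size $1$ and value $1/\varepsilon$, and otherwise it is empty. No two of them fit together, so an online algorithm earns at most $1$ in expectation. On the other hand, $\E[\LP(r)]\ge1+(1-\varepsilon)(2-\varepsilon)$, which tends to $3$.

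For the general model, fix an integer $L\ge2$ and let $\rho=(1-1/L)^{2L}$. There are $m$ resources and $2L+2$ requests.
\begin{itemize}
\item The first request has one option, with a part of size $\varepsilon$ and value $\rho$ on every resource.
\item Each of the $2L$ middle requests gives every resource an independent uniform label in $\{1,\dots,L\}$. Its option $\ell$ has a part of size $1/2+\varepsilon$ and value $1$ on every resource labeled $\ell$.
\item With probability $\varepsilon$, the last request has one option, with a part of size $1$ and value $1/\varepsilon$ on every resource. Otherwise it is empty.
\end{itemize}
If the last request is not empty, then $\LP(r)\ge m/\varepsilon$. If it is empty, put $y_{to}=1$ for the first request and $y_{to}=1/L$ for all middle options, and let $x_{top}=y_{to}/(1+3\varepsilon)$. Every resource then has load exactly $1$. Hence
\[
\E[\LP(r)]\ge m\Bigl(1+\frac{(1-\varepsilon)(2+\rho)}{1+3\varepsilon}\Bigr).
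\]

Now consider an online algorithm. Let $T$ be the set of resources on which it accepts the first request, and let $H$ be the set of resources that occur in the middle options it picks. No resource can hold two middle parts, and the last request needs an empty resource. A resource $j\in T$ therefore earns at most $\rho+\one\{j\in H\}$. A resource outside $T$ either takes a middle part and earns $1$, or stays empty until the last request and earns at most $1$ in expectation. Thus
\[
\E[\ALG]\le m+\E\bigl[\,|T\cap H|-(1-\rho)|T|\,\bigr].
\]
The set $T$ is independent of the labels, so we may fix it. For each of the $L^{2L}$ ways to pick one label per middle request, the number of resources of $T$ that are hit is binomial with parameters $|T|$ and $1-\rho$. The largest of these numbers is at least $|T\cap H|$. By Hoeffding's lemma, each of them, after centering, is sub-Gaussian with variance proxy at most $m/4$. The standard bound on the expected maximum of such variables gives
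\[
\E[\ALG]\le m+\sqrt{2\cdot\tfrac m4\cdot\ln L^{2L}}=m+\sqrt{mL\ln L}.
\]
Letting $m\to\infty$, then $\varepsilon\to0$, and then $L\to\infty$ yields $c\ge3+e^{-2}$.
\end{proof}

\section{Reusable Resources}

We turn to resources that serve one request at a time and are then returned. Request $t$ arrives in period $t$, and this schedule is known. Options and types are as before, but a part $p$ now specifies, instead of a size, the distribution of a rental time $d\in\{1,2,\dots\}\cup\{\infty\}$. The part can be accepted only if $j_p$ is free. If it is accepted in period $t$, then $d$ is drawn independently and $j_p$ is busy in periods $t,\dots,t+d-1$. We write $q_p(k)=\Prob[d>k]$.

Here $\OPT(z)$ is the largest expected value of a policy that knows the profile $z$ in advance, but learns each rental time only after accepting the part. If the types determine the rental times, this is the optimum in hindsight. In the linear program we replace the capacity constraints by
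\begin{equation}\label{eq:reuse}
\sum_{i\le t}\ \sum_{p:\,j_p=j}q_p(t-i)\,x_{ip}\le1\qquad\text{for all }j\text{ and }t.
\end{equation}
For the acceptance probabilities of any policy, the left-hand side is the probability that $j$ is busy in period $t$. So again $\OPT(z)\le\LP(z)$. Proposals are defined from the new program in the same way as before.

For a resource $j$ and a period $t$, let
\[
f_{tj}=1-\frac12\,\E_{z'}\Bigl[\sum_{i<t}\ \sum_{p:\,j_p=j}q_p(t-i)\,x_{ip}(z')\Bigr],
\]
where $z'_i$ is $s_i$ or $r_i$ according to independent fair coins for $i<t$, and $z'_i=s_i$ for $i\ge t$. This number is known in period $t$, and $f_{tj}\ge1/2$ by \eqref{eq:reuse}. Algorithm~\ref{alg:reuse} is therefore well defined.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Single-Sample Rentals}\label{alg:reuse}
\For{each arriving request $t$}{
  Build $z$ and draw a proposal $P_t$ as in Algorithm~\ref{alg:main}\;
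  \For{each part $p\in P_t$ whose resource $j=j_p$ is free}{
    Accept $p$ with probability $1/(2f_{tj})$\;
  }
}
\end{algorithm}

\begin{theorem}\label{thm:reuse}
For reusable resources, Algorithm~\ref{alg:reuse} satisfies
\[
2\cdot\E[\ALG]=\E[\LP(r)]\ge\E[\OPT(r)].
\]
No algorithm has a ratio below $2$ against $\E[\OPT(r)]$, even with known distributions.
\end{theorem}
\begin{proof}
We use the random process and the notation of Section~\ref{sec:main}, now with $\alpha=1/2$, and we count the rental times among the coins of the step that accepts the part. The independence statement of Claim~\ref{cl:replay} and all of Claim~\ref{cl:count} rely only on how proposals are drawn, so they remain valid.

Assume that steps $1,\dots,t-1$ are regular. When request $t$ arrives, at most one earlier part occupies $j$. Rental times are drawn independently after acceptance, so Claim~\ref{cl:count} gives
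\begin{align*}
\Prob_{t-1}[j\text{ is free when }t\text{ arrives}]
&=1-\sum_{i<t}\ \sum_{p:\,j_p=j}q_p(t-i)\,\Prob_{t-1}[p\in A_i]\\
&=1-\frac12\,\E_{t-1}\Bigl[\sum_{i<t}\ \sum_{p:\,j_p=j}q_p(t-i)\,x_{ip}(s)\Bigr]=f_{tj}.
\end{align*}
The last equality holds because $z'$ has the distribution that $s$ has under $\Prob_{t-1}$. By independence, a proposed part on $j$ is accepted with probability $f_{tj}\cdot1/(2f_{tj})=1/2$. So step $t$ is regular, and by induction all steps are. The value of the algorithm now follows exactly as in Theorem~\ref{thm:main}.

With one resource and infinite rental times we recover the single-choice problem, for which $2$ is optimal \cite{KS77,SC84}.
\end{proof}

\section{Conclusion}

One sample per request gives ratio $10/3$ for knapsack and generalized assignment with arbitrary sizes, and the optimal ratio $2$ for reusable resources. We have not determined the exact constant for arbitrary sizes. In the general model and against the fractional optimum, it lies between $3+e^{-2}$ and $10/3$, and against the integral optimum it may be smaller. Two further questions remain. Algorithm~\ref{alg:main} enumerates exponentially many replays, and it would be useful to reach the same ratio in polynomial time. Our analysis also needs an arrival order that is independent of the draws, and we do not know the best ratio against an adversary who sees them.

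\begin{thebibliography}{99}\small

\bibitem{ABH26} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal, and S.~Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

\bibitem{AKW14} P.~D. Azar, R.~Kleinberg, and S.~M. Weinberg. Prophet inequalities with limited information. In \emph{SODA}, 2014.

\bibitem{CDF22} C.~Caramanis, P.~D\"utting, M.~Faw, F.~Fusco, P.~Lazos, S.~Leonardi, O.~Papadigenopoulos, E.~Pountourakis, and R.~Reiffenh\"auser. Single-sample prophet inequalities via greedy-ordered selection. In \emph{SODA}, 2022.

\bibitem{CD26a} S.~Chawla and T.~Dang. Single-sample prophet inequalities: A combinatorial to single-item reduction. arXiv:2610.03660, 2026.

\bibitem{CD26b} S.~Chawla and T.~Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685, 2026.

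\bibitem{CCES20} J.~Correa, A.~Cristi, B.~Epstein, and J.~A. Soto. The two-sided game of Googol and sample-based prophet inequalities. In \emph{SODA}, 2020.

\bibitem{CZ26} A.~Cristi and J.~Zhang. An optimal single-sample prophet inequality for XOS valuations. arXiv:2612.38511, 2026.

\bibitem{DSSX18} J.~P. Dickerson, K.~A. Sankararaman, A.~Srinivasan, and P.~Xu. Allocation problems in ride-sharing platforms: Online matching with offline reusable resources. In \emph{AAAI}, 2018.

\bibitem{DFKL20} P.~D\"utting, M.~Feldman, T.~Kesselheim, and B.~Lucier. Prophet inequalities made easy: Stochastic optimization by pricing nonstochastic inputs. \emph{SIAM Journal on Computing}, 49(3), 2020.

\bibitem{DFLLR21} P.~D\"utting, F.~Fusco, P.~Lazos, S.~Leonardi, and R.~Reiffenh\"auser. Prophet inequalities for matching with a single sample. arXiv preprint, 2021.

\bibitem{DKLRS24} P.~D\"utting, T.~Kesselheim, B.~Lucier, R.~Reiffenh\"auser, and S.~Singla. Online combinatorial allocations and auctions with few samples. In \emph{FOCS}, 2024.

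\bibitem{FSZ16} M.~Feldman, O.~Svensson, and R.~Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.

\bibitem{FNS22} Y.~Feng, R.~Niazadeh, and A.~Saberi. Near-optimal Bayesian online assortment of reusable resources. In \emph{EC}, 2022.

\bibitem{GSW25} R.~Ghuge, S.~Singla, and Y.~Wang. Single-sample and robust online resource allocation. arXiv:2505.02963, 2025.

\bibitem{JMZ22} J.~Jiang, W.~Ma, and J.~Zhang. Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack. In \emph{SODA}, 2022.

\bibitem{KS77} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bulletin of the American Mathematical Society}, 83(4), 1977.

\bibitem{Opt26} Optimal single-sample prophet inequalities for matching with vertex arrivals and combinatorial auctions with XOS valuations. arXiv:2612.42074.

\bibitem{RWW20} A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020.

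\bibitem{RST20} P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu. Dynamic assortment optimization for reusable products with random usage durations. \emph{Management Science}, 66(7), 2020.

\bibitem{SC84} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12(4), 1984.

\end{thebibliography}

\end{document}
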